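\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\maA}{\mathcal A}
\newcommand{\maB}{\mathcal B}
\newcommand{\maD}{\mathcal D}
\newcommand{\maI}{\mathcal I}
\newcommand{\maN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Weyl's law with shifts]{Weyl's law and the non-commutative residue for arbitrary groups of shifts}
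\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $\Gamma$ act on a closed manifold by maps that are
differentiable in measure, for example by bi-Lipschitz maps. We prove Weyl's law
for all pseudodifferential operators of negative order with shifts by $\Gamma$,
and for all coercive self-adjoint Dirichlet problems with shifts in the principal
part. Nothing is assumed about growth, amenability, invariant metrics,
Diophantine properties or fixed points. The Weyl coefficient is given by the
trace on the von Neumann algebra of the action on the cotangent bundle. We deduce
Connes' trace formula for these operators and determine the kernel of the
trajectory symbol. Finally, let $H$ be the averaging operator of finitely many
isometries that generate a dense subgroup of a compact semisimple group. We prove
Weyl's law for $\Delta(1-H)$, although the coercivity of this operator is an open
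spectral gap problem.
\end{abstract}

\maketitle

\section{Introduction}

Weyl's law expresses the growth of the eigenvalues of an elliptic operator
through a volume in phase space. Guillemin \cite{Gu} and Wodzicki \cite{Wo}
recognized this volume as the value of a trace, the non-commutative residue, and
Connes \cite{Co} identified the residue with the Dixmier trace. By a theorem of
Birman and Solomyak \cite{BS}, every classical pseudodifferential operator of
negative order obeys a Weyl law, whether or not it is elliptic. A recent account
is in \cite{Po}.

Dave \cite{Da} brought a finite group $\Gamma$ of diffeomorphisms into this
picture. He described the traces on the crossed product of the symbol algebra by
$\Gamma$. He then used them to count the occurrences of an irreducible
representation in the eigenspaces of an invariant operator, and related them to
the Dixmier trace.

The elements of such a crossed product are the \emph{operators with shifts}
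$\sum_g A_gU_g$, where $A_g$ is pseudodifferential and $U_g$ is the change of
variables by $g$. For infinite $\Gamma$ they include differential-difference
operators with incommensurable shifts \cite{Iv}, operators with contractions, and
Hecke operators. Their Fredholm and index theory has been studied extensively
\cite{AL,NSS,SS1}, and residues of individual terms $A_gU_g$ are known under
conditions on the fixed points \cite{Pe,SS2}.

Much less is known about their eigenvalues. Pod'yapol'skii and Skubachevskii
\cite{PS} obtained spectral asymptotics for commensurable translations, where the
orbits in the domain are finite. Combinations of rotations acting on spherical
harmonics are treated in \cite{GJS}, and Szeg\H o limit formulae for Fourier
integral operators in \cite{Ze}. The spectral theory of operators with
contractions is described in \cite{Pol} as almost unexplored. Weyl laws for
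operator-valued symbols are proved in \cite{MXZ}, in the semifinite setting. We
know of no Weyl law for operators whose principal part involves a general
infinite group of shifts. The difficulty is that their resolvents are infinite
series over the group, so that the pseudodifferential construction of complex
powers does not apply.

We prove such a law for every countable group. Let $M$ be a closed manifold of
dimension $n$. For $\rho=(x,\xi)\in T^*M$, the symbol of an operator with shifts
is an operator on $\ell^2(\Gamma x)$, the trajectory symbol of \cite{AL}. The
function $\sigma(A_g)$ acts by its values along the orbit of $\rho$, and $U_g$
permutes the basis vectors $\delta_y$. Let $P$ be a self-adjoint operator with
shifts, of order $2m$, on an open set $\Omega\subset M$, with Dirichlet
conditions and symbol $p_\rho$. If $P$ satisfies G\aa rding's inequality, we show
in Theorem \ref{elliptic} that
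\begin{equation}\label{weyl}
 \#\{j:\lambda_j(P)<\lambda\}\ \sim\
 \frac{\lambda^{n/2m}}{n(2\pi)^n}\int_{S^*\Omega}
 \ip{p_\rho^{-n/2m}\delta_x,\delta_x}\,d\rho .
\end{equation}
The coefficients may be merely bounded and measurable, and $\Omega$ is arbitrary.
The shifts need not even be continuous. It is enough that they be differentiable
in measure, and without some differentiability the underlying law fails already
for a group of order two (Remark \ref{digits}).

Formula \eqref{weyl} is deduced from Theorem \ref{main}, which gives the
asymptotics of the singular values of every operator with shifts of negative
order, and of its eigenvalues if it is self-adjoint. Connes' trace formula and
Dave's count of representations follow in the same generality. We also find the
kernel of the symbol map. It consists of the operators that tend to zero on a
density one sequence of eigenfunctions of the Laplacian. Invertibility of the
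symbol is therefore equivalent to invertibility modulo this ideal, for any group.
For amenable groups acting topologically freely, the classical criterion of
\cite{AL} has the compact operators in its place.

For non-amenable groups, positivity of the symbol does not imply G\aa rding's
inequality, nor does it imply Weyl's law (Remark \ref{fails}). The basic example
is $\Delta(1-H)$, where $H$ averages over finitely many rotations of the
two-sphere that generate a dense subgroup of $SO(3)$. Its symbol is always
positive. G\aa rding's inequality for it is the spectral gap problem of
\cite{GJS}, which is solved for algebraic rotations \cite{BG,BdS} and open in
general. Theorem \ref{dense} shows that Weyl's law holds for every dense subgroup
nevertheless, on any manifold with an isometric action of a compact connected
semisimple group. The proof combines \eqref{weyl} with theorems of Breuillard
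\cite{Br} and Varj\'u \cite{Va}. It does not establish the spectral gap.

Our method is to let operators act by left multiplication on semiclassical
families of Hilbert--Schmidt operators. In the Hilbert--Schmidt norm, Egorov's
theorem needs only a very weak derivative, and the operators that possess a
symbol form a $C^*$-algebra. Resolvents and functions of operators thus have
symbols automatically, and no sum over the group has to be estimated.
Semiclassical families have been used for the index theory of these operators in
\cite{SS1}. Approximation up to small rank is a standard device going back to
Birman and Solomyak. The method yields the leading term only: it gives no
remainder estimate, and it does not see the lower order residues of \cite{Da}.

We construct the symbol in Section \ref{symbols}, treat operators of negative
order in Section \ref{local}, and turn to elliptic operators in Section
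\ref{asymptotics}.

\section{Explicit description of symbols}\label{symbols}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n$ with
Laplacian $\Delta\geq0$. We put $\Lambda=(1+\Delta)^{1/2}$, and give $X=T^*M$ the
measure $d\nu=(2\pi)^{-n}dx\,d\xi$. The algebra of classical pseudodifferential
operators of order zero is $\Psi^0(M)$, and $\sigma_0$ is the principal symbol.

Let $g$ be a Borel bijection of $M$ such that $g$ and $g^{-1}$ preserve null
sets. Its Jacobian $J_g$ is defined by $\int f(gx)J_g(x)\,dx=\int f(x)\,dx$. We
denote by $U_g$ the unitary operator on $L^2(M)$ with
$U_g^*u=J_g^{1/2}\,u\circ g$. Then $U_{gg'}=U_gU_{g'}$.

\begin{definition}\label{shift}
The map $g$ is a \emph{shift} if there is a measurable field of linear
isomorphisms $Dg(x):T_xM\to T_{gx}M$ with $|\det Dg|=J_g$ almost everywhere, such
that
\[
 \delta_hg(x,v):=h^{-1}\exp_{gx}^{-1}\big(g(\exp_x hv)\big)\longrightarrow Dg(x)v
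 \qquad(h\to0)
\]
locally in measure on $TM$.
\end{definition}

This is differentiability in measure in the sense of \cite{AM}. Suppose that $M$
is, up to a null set, a countable union of Borel sets on which $g$ is
bi-Lipschitz. Then $g$ is a shift, by Rademacher's theorem, the density theorem
and the area formula. These maps form a group, which contains the $C^1$
diffeomorphisms, the bi-Lipschitz homeomorphisms, the piecewise isometries and,
for $n\geq2$, the quasiconformal homeomorphisms. From now on $\Gamma$ is a
countable group acting on $M$ by shifts. The cotangent lift
\[
 \tilde g(x,\xi)=(gx,\,{}^tDg(x)^{-1}\xi)
\]
preserves $\nu$.

We first quantize square integrable functions. Fix $r_0>0$ smaller than the
injectivity radius, and let $\Theta(x,w)$ be the Jacobian of $\exp_x$ at $w$. For
$a\in L^2(X,\nu)$ put
$\check a(x,v)=(2\pi)^{-n}\int a(x,\xi)e^{-i\ip{\xi,v}}d\xi$. For $0<h\leq1$ let
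$\Op_h(a)$ be the operator whose kernel vanishes for $d(x,y)\geq r_0$ and
satisfies
\[
 K(x,\exp_xhv)=h^{-n}\,\Theta(x,hv)^{-1/2}\,\check a(x,v),\qquad |hv|<r_0 .
\]
On Hilbert--Schmidt operators we use the inner product
$\ip{S,S'}_h=h^n\Tr(S'^*S)$ and its norm $\|\cdot\|_h$. By Plancherel's theorem,
\begin{equation}\label{plancherel}
 \|\Op_h(a)\|_h\leq\|a\|_2,\qquad
 \lim_{h\to0}\ip{\Op_h(a),\Op_h(a')}_h=\int_X a\,\overline{a'}\,d\nu .
\end{equation}
For a family $S=(S_h)$ of Hilbert--Schmidt operators let
$\|S\|_*=\limsup_{h\to0}\|S_h\|_h$, and write $S\approx S'$ if $\|S-S'\|_*=0$.
This relation is preserved by multiplication with uniformly bounded families. If
$S_h$ has kernel $K_h$, we define a function on $TM$ by
\[
 \beta_hS(x,v)=h^n\,\Theta(x,hv)^{1/2}K_h(x,\exp_xhv)\,\one_{\{|hv|<r_0\}} .
\]

\begin{lem}\label{criterion}
If $\beta_hS\to\check a$ locally in measure and $\|S\|_*\leq\|a\|_2$, then
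$S\approx\Op(a)$.
\end{lem}

\begin{proof}
We have $\|\beta_hS\|_2\leq\|S_h\|_h$, so $\beta_hS\to\check a$ weakly in
$L^2(TM)$. Hence $\ip{S_h,\Op_h(a)}_h=\ip{\beta_hS,\check a}\to\|a\|_2^2$. Now
expand $\|S_h-\Op_h(a)\|_h^2$ and use \eqref{plancherel}.
\end{proof}

The next proposition collects what we need from the ordinary calculus.

\begin{prop}\label{calculus}
Let $a\in L^2(X,\nu)$.
\begin{enumerate}
\item $\Op(a)^*\approx\Op(\bar a)$.
\item $\phi\Op(a)=\Op(\phi a)\approx\Op(a)\phi$ for $\phi\in L^\infty(M)$.
\item $A\Op(a)\approx\Op(\sigma_0(A)a)$ for $A\in\Psi^0(M)$, and
$K\Op(a)\approx0$ for every compact operator $K$.
\item $f(h\Lambda)\Op(a)\approx\Op(f(|\xi|)a)$ for every bounded continuous
function $f$ on $[0,\infty)$. If $f$ has compact support, then
$f(h\Lambda)\approx\Op(f(|\xi|))$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{plancherel} we may assume $a\in C_c^\infty(X\setminus0)$. The usual
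semiclassical quantization of $a$ is uniformly bounded in operator norm and
satisfies the hypotheses of Lemma \ref{criterion}, so it can replace $\Op(a)$.
Then (1), the first half of (3), and (4) for $f\in C_c^\infty(0,\infty)$ are the
usual rules for adjoints, products and functions of the Laplacian
\cite[Ch.~14]{Zw}. For compact $K$, approximate in norm by operators of finite
rank. The equality in (2) holds by definition, and the rest of (2) follows from
(1).

For the first half of (4), choose $\chi\in C_c^\infty(0,\infty)$ with
$\chi(|\xi|)a=a$. Then $\Op(a)\approx\chi(h\Lambda)\Op(a)$, and $f\chi$ is a
uniform limit of functions in $C_c^\infty(0,\infty)$. For the second half,
approximate $f(|\xi|)$ in $L^2(X,\nu)$ and use
$\|f(h\Lambda)\|_h\to\|f(|\xi|)\|_2$, which is the classical Weyl law.
\end{proof}

\begin{lem}[Egorov's theorem for shifts]\label{egorov}
For $g\in\Gamma$ and $a\in L^2(X,\nu)$,
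\[
 U_g^*\Op(a)U_g\approx\Op(a\circ\tilde g).
\]
The maps $\tilde g$ define an action of $\Gamma$ on $X$ up to null sets, and
$\tilde g$ is the identity almost everywhere over the fixed point set $M^g$.
\end{lem}

\begin{proof}
By density we may assume that $\check a$ is continuous with compact support. If
$K_h$ is the kernel of $\Op_h(a)$, then $S_h=U_g^*\Op_h(a)U_g$ has kernel
$J_g(x)^{1/2}K_h(gx,gy)J_g(y)^{1/2}$. So, up to cutoffs and factors $\Theta$ that
tend to $1$ locally in measure,
\[
 \beta_hS(x,v)=J_g(x)^{1/2}J_g(\exp_xhv)^{1/2}\,
 \check a\big(gx,\delta_hg(x,v)\big).
\]
By Lusin's theorem, $J_g(\exp_xhv)\to J_g(x)$ locally in measure. Hence
$\beta_hS$ tends locally in measure to $J_g(x)\,\check a(gx,Dg(x)v)$, which is
$(a\circ\tilde g)^\vee$. Since $\|S\|_*=\|a\|_2=\|a\circ\tilde g\|_2$, Lemma
\ref{criterion} applies.

Applying the formula twice gives
$a\circ\widetilde{gg'}=a\circ\tilde g\circ\tilde g'$ for all $a$, which is the
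group law. Let $F=M^g$. We have $J_g=1$ almost everywhere on $F$, so
$\one_FU_g=U_g\one_F=\one_F$. Thus conjugation by $U_g$ fixes
$\one_F\Op(a)\one_F\approx\Op(\one_Fa)$. It follows that
$(\one_Fa)\circ\tilde g=\one_Fa$ for all $a$, which is the last claim.
\end{proof}

After removing an invariant null set from $M$, we may assume that the group law
holds everywhere and that the stabilizer of each $x$ acts trivially on $T_x^*M$.
For $\rho=(x,\xi)$, let $a\in L^\infty(X)$ and $g\in\Gamma$ act on
$\ell^2(\Gamma x)$ by
\[
 a_\rho\,\delta_{g'x}=a(\tilde g'\rho)\,\delta_{g'x},\qquad
 (u_g)_\rho\,\delta_y=\delta_{gy}.
\]
These fields of operators generate a von Neumann algebra $\maN$ on
$\int_X^\oplus\ell^2(\Gamma x)\,d\nu$. It is the algebra of the orbit equivalence
relation of $\Gamma$ on $X$ \cite{FM}. Since $\nu$ is invariant,
\[
 \tau(b)=\int_X\ip{b_\rho\delta_x,\delta_x}\,d\nu(\rho)
\]
is a faithful normal semifinite trace on $\maN$. The space $\maD$ of finite sums
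$\eta=\sum a_gu_g$ with $a_g\in L^2(X)\cap L^\infty(X)$ is dense in
$L^2(\maN,\tau)$. The dilations $(\theta_rb)_\rho=b_{r\rho}$, $r>0$, are
automorphisms of $\maN$ with $\tau\circ\theta_r=r^{-n}\tau$. For $\eta\in\maD$ we
set $\Op(\eta)=\sum\Op(a_g)U_g$.

\begin{lem}\label{orthogonal}
For $\eta,\eta'\in\maD$ we have
$\ip{\Op_h(\eta),\Op_h(\eta')}_h\to\tau(\eta'^*\eta)$. In particular $\Op(\eta)$
is well defined up to $\approx$.
\end{lem}

\begin{proof}
It is enough to show, with $F=M^g$, that
\[
 \ip{\Op_h(a)U_g,\Op_h(a')}_h\longrightarrow\int_X\one_F\,a\,\overline{a'}\,d\nu .
\]
The complement of $F$ is a countable disjoint union of Borel sets $E$ with
$E\cap g^{-1}E=\emptyset$. By \eqref{plancherel} we may therefore assume that
$a=\one_Fa$, or that $a=\one_Ea$ for one such $E$. In the first case
$\Op(a)U_g\approx\Op(a)\one_FU_g\approx\Op(a)$, and \eqref{plancherel} gives the
claim. In the second case
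\[
 \Op(a)U_g\approx\one_E\Op(a)\one_EU_g=\one_E\Op(a)U_g\one_{g^{-1}E}.
\]
We move the two projections to the other side of the inner product, where
$\one_E\Op(a')\one_{g^{-1}E}\approx0$ by Proposition \ref{calculus}(2).
\end{proof}

Let $S$ be a Hilbert--Schmidt family and $\eta\in L^2(\maN,\tau)$. We write
$S\rightsquigarrow\eta$ if for each $\varepsilon>0$ there is $\eta_0\in\maD$ with
$\|\eta-\eta_0\|_2<\varepsilon$ and $\|S-\Op(\eta_0)\|_*<\varepsilon$. This
relation is linear, and it is closed under simultaneous limits in $\|\cdot\|_*$
and $\|\cdot\|_2$. By Lemma \ref{orthogonal},
\begin{equation}\label{pairing}
 S\rightsquigarrow\eta,\quad S'\rightsquigarrow\eta'
 \quad\Longrightarrow\quad \ip{S_h,S'_h}_h\to\tau(\eta'^*\eta).
\end{equation}

\begin{definition}
A uniformly bounded family $A=(A_h)_{0<h\leq1}$ of operators on $L^2(M)$
\emph{has symbol} $\sigma(A)=a\in\maN$ if $S\rightsquigarrow\eta$ implies
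$AS\rightsquigarrow a\eta$ and $A^*S\rightsquigarrow a^*\eta$. We denote by $\maA$
the set of families that have a symbol. We denote by $\maB$ the set of operators
$B$ such that the constant family $B$ has a symbol fixed by all $\theta_r$.
\end{definition}

\begin{prop}\label{algebra}
With the norm $\sup_h\|A_h\|$, the set $\maA$ is a unital $C^*$-algebra, $\maB$
is a $C^*$-subalgebra, and $\sigma$ is a $*$-homomorphism. The algebra $\maB$
contains $\Psi^0(M)$, $L^\infty(M)$, the compact operators and all $U_g$, with
\[
 \sigma(A)=\sigma_0(A),\qquad\sigma(\phi)=\phi,\qquad\sigma(K)=0,\qquad
 \sigma(U_g)=u_g .
\]
For bounded continuous $f$, the family $f(h\Lambda)$ has symbol $f(|\xi|)$.
\end{prop}

\begin{proof}
By \eqref{pairing}, $\|a\eta\|_2\leq\sup_h\|A_h\|\,\|\eta\|_2$ for $\eta\in\maD$.
So the symbol is unique and $\sigma$ is contractive. Sums, products and adjoints
are handled directly by the definition. Uniform limits are handled by the
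closedness of $\rightsquigarrow$, which also shows that the definition need only
be checked for $S=\Op(a)U_{g'}$. For these $S$ the listed symbols are given by
Proposition \ref{calculus} and, in the case of $U_g$, by
$U_g\Op(a)U_{g'}\approx\Op(a\circ\tilde g^{-1})U_{gg'}$.
\end{proof}

In particular $\maB$ contains every operator with shifts of order zero. It is
closed under continuous functional calculus and under taking inverses.

\section{Local expression for the Weyl coefficient}\label{local}

For a compact self-adjoint operator $T$ and $t>0$, let $N(t;T)$ be the number of
eigenvalues of $T$ that exceed $t$. Let $\maI_0$ be the two-sided ideal of $\maA$
generated algebraically by the families $\chi(h\Lambda)$ with
$\chi\in C_c[0,\infty)$, and let $\maI$ be its closure.

\begin{lem}\label{counting}
If $A\in\maI_0$, then $h^n\Tr A_h\to\tau(\sigma(A))$. If $A\in\maI$ is
self-adjoint with symbol $a$, and $t>0$, then
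\[
 \tau\big(\one_{(t,\infty)}(a)\big)\leq\liminf_{h\to0}h^nN(t;A_h)
 \leq\limsup_{h\to0}h^nN(t;A_h)\leq\tau\big(\one_{[t,\infty)}(a)\big)<\infty .
\]
\end{lem}

\begin{proof}
For the first claim we may take $A=A'\chi(h\Lambda)A''$. Choose a real
$\chi_1\in C_c[0,\infty)$ with $\chi\chi_1=\chi$. Then
\[
 h^n\Tr A_h=\ip{A'_h\,\chi(h\Lambda),\ (A''_h)^*\chi_1(h\Lambda)}_h .
\]
By Proposition \ref{calculus}(4) and \eqref{pairing}, this tends to
$\tau(\sigma(A')\chi(|\xi|)\sigma(A''))$.

Now let $A=A^*\in\maI$ and $F\in C_c(\RR\setminus0)$. We claim that
$F(A)\in\maI_0$. The argument is the usual one for the Pedersen ideal. Take
$G\in C_c(\RR\setminus0)$ with $FG=F$, and $Z\in\maI_0$ with $\|G(A)-Z\|<1$. Then
\[
 F(A)=F(A)\,Z\,\big(1-G(A)+Z\big)^{-1}\in\maI_0 .
\]
Hence $h^n\Tr F(A_h)\to\tau(F(a))$, and this limit is finite. The inequalities
follow by approximating the two indicator functions monotonically on
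$[-\|A\|,\|A\|]$ and using the normality of $\tau$.
\end{proof}

For $m>0$, let $\maB^{-m}$ be the linear span of the products
\begin{equation}\label{product}
 B_0\Lambda^{-m_1}B_1\cdots\Lambda^{-m_q}B_q,\qquad
 B_i\in\maB,\quad m_i>0,\quad\sum m_i=m .
\end{equation}
This space contains $\sum A_gU_g$ whenever the $A_g$ are classical of order $-m$.
Since $\nu\{|\xi|\leq1\}<\infty$, the functions $|\xi|^{-m_i}$ belong to the
$*$-algebra of $\tau$-measurable operators \cite{FK}. We define the symbol of
\eqref{product} as the product
$\sigma(B_0)|\xi|^{-m_1}\sigma(B_1)\cdots|\xi|^{-m_q}\sigma(B_q)$ in that algebra,
and extend linearly. Every such symbol $s$ satisfies $\theta_rs=r^{-m}s$.

For a self-adjoint $\tau$-measurable $s$ with this homogeneity, put
\[
 W(s)=\tau\big(\one_{(1,\infty)}(s)\big).
\]
Applying $\theta_r$ gives
\begin{equation}\label{scaling}
 \tau\big(\one_{(t,\infty)}(s)\big)=t^{-n/m}W(s),\qquad t>0 .
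\end{equation}
Thus $W(s)$ is finite, and it also equals $\tau(\one_{[1,\infty)}(s))$.

The operator $s$ is a direct integral of self-adjoint operators $s_\rho$, which by
Fubini's theorem may be chosen with $s_{r\rho}=r^{-m}s_\rho$. Let $\mu_\rho$ be
the spectral measure of $s_\rho$ at $\delta_x$. For $\rho\in S^*M$ we have
$\int_0^\infty\mu_\rho(r^m,\infty)\,r^{n-1}dr=\frac1n\int t_+^{n/m}d\mu_\rho(t)$.
Polar coordinates therefore give the local expression
\begin{equation}\label{localform}
 W(s)=\frac1{n(2\pi)^n}\int_{S^*M}\ip{(s_\rho)_+^{n/m}\delta_x,\delta_x}\,d\rho ,
\end{equation}
in which the inner product is understood as a quadratic form.

\begin{theo}\label{main}
Let $T\in\maB^{-m}$. Its symbol $s$ depends only on $T$, and
\[
 \lim_{t\to0}t^{n/m}N(t;|T|)=W(|s|).
\]
If $T$ is self-adjoint, then so is $s$, and
\[
 \lim_{t\to0}t^{n/m}N(t;\pm T)=W(\pm s).
\]
\end{theo}

\begin{proof}
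Fix a presentation of $T$ as a sum of products \eqref{product}, and let $s$ be the
corresponding symbol. For $\varepsilon>0$, replace each factor $(h\Lambda)^{-m_i}$
of $h^{-m}T$ by $\max(h\Lambda,\varepsilon)^{-m_i}$. The function
$\max(t,\varepsilon)^{-m_i}$ is continuous and vanishes at infinity, so the
resulting family $T^\varepsilon$ lies in $\maI$. Its symbol $s^\varepsilon$ is
obtained from $s$ by the same replacement in $|\xi|$.

Each replacement changes a factor only on the spectral subspace
$h\Lambda<\varepsilon$, whose dimension is at most $C\varepsilon^nh^{-n}$. On the
side of symbols it changes the factor only on $\{|\xi|<\varepsilon\}$. Define the
rank of a $\tau$-measurable operator as the trace of its support projection. By
telescoping,
\[
 \operatorname{rank}(h^{-m}T-T^\varepsilon_h)\leq C\varepsilon^nh^{-n},\qquad
 \operatorname{rank}(s-s^\varepsilon)\leq C\varepsilon^n ,
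\]
with $C$ independent of $\varepsilon$ and $h$.

By the min-max principle, the number of singular values above a given level
changes by at most the rank of the perturbation. The same holds for traces of
spectral projections of $\tau$-measurable operators, for open and for closed
half-lines \cite{FK}. We apply this on both sides of Lemma \ref{counting}, used
for the family $|T^\varepsilon|\in\maI$ with symbol $|s^\varepsilon|$. Since
$N(1;h^{-m}|T|)=N(h^m;|T|)$, we obtain
\begin{align*}
 \liminf_{h\to0}h^nN(h^m;|T|)&\geq\tau\big(\one_{(1,\infty)}(|s|)\big)-2C\varepsilon^n,\\
 \limsup_{h\to0}h^nN(h^m;|T|)&\leq\tau\big(\one_{[1,\infty)}(|s|)\big)+2C\varepsilon^n .
\end{align*}
Both traces equal $W(|s|)$. Letting $\varepsilon\to0$ proves the first formula.

If $T=0$, then $W(|s|)=0$. By \eqref{scaling} and the faithfulness of $\tau$ this
forces $s=0$. So the symbol does not depend on the presentation, and $T=T^*$
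implies $s=s^*$. For self-adjoint $T$ we repeat the argument with
$\pm\operatorname{Re}T^\varepsilon$ in place of $|T^\varepsilon|$. This at most
doubles the ranks, and gives the second formula.
\end{proof}

\begin{cor}[Trace formula]\label{connes}
All Dixmier traces $\Tr_\omega$ agree on $\maB^{-n}$. For $B\in\maB$ with symbol
$b$,
\[
 \Tr_\omega(B\Lambda^{-n})=\frac1{n(2\pi)^n}\int_{S^*M}\ip{b_\rho\delta_x,\delta_x}\,d\rho .
\]
In particular, for a finite sum $B=\sum A_gU_g$ with $A_g\in\Psi^0(M)$,
\[
 \Tr_\omega(B\Lambda^{-n})=\frac1{n(2\pi)^n}\sum_g\int_{S^*M|_{M^g}}\sigma_0(A_g)\,d\rho .
\]
\end{cor}

\begin{proof}
For self-adjoint $T\in\maB^{-n}$, Theorem \ref{main} gives
$\Tr_\omega T=W(s)-W(-s)$. The first claim follows by taking real and imaginary
parts. For the formula we may assume $B=Z^*Z$ with $Z\in\maB$. Put
$Y=Z\Lambda^{-n/2}$, so that $\Tr_\omega(B\Lambda^{-n})=\Tr_\omega(YY^*)$. By
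Theorem \ref{main} with $m=n/2$, the $j$-th eigenvalue of $YY^*$ is
$(W(|y|)+o(1))/j$, where $y=\sigma(Z)|\xi|^{-n/2}$. In \eqref{localform} the
integrand for $W(|y|)$ is
$\|y_\rho\delta_x\|^2=\ip{b_\rho\delta_x,\delta_x}$.
\end{proof}

\begin{remark}
The $\tau$-measurable operators with $\theta_rs=r^{-m}s$ form Haagerup's space
$L^{n/m}$ of the fixed point algebra $\maN^\theta$ \cite{Ha}, and $W(|s|)^{m/n}$
is its norm or quasi-norm. So the non-commutative residue in Corollary
\ref{connes} is Haagerup's trace on $L^1$. This accounts for its existence even
when $\Gamma$ preserves no measure on the cosphere bundle.
\end{remark}

Let $e_1,e_2,\dots$ be an orthonormal eigenbasis of $\Delta$, ordered by
eigenvalue. Borrowing a word from coarse geometry, we call $B\in\maB$ a
\emph{ghost} if $\frac1L\sum_{j\leq L}\|Be_j\|^2\to0$ as $L\to\infty$.

\begin{cor}\label{ghost}
The kernel of $\sigma$ on $\maB$ is the set of ghosts. An operator $B\in\maB$ is
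invertible modulo ghosts if and only if almost every $\sigma(B)_\rho$ is
invertible and the inverses are essentially bounded.
\end{cor}

\begin{proof}
Let $b=\sigma(B)$. Lemma \ref{counting} gives
$h^n\Tr(B^*B\chi(h\Lambda))\to\tau(b^*b\,\chi(|\xi|))$. Approximating
$\one_{[0,1]}$ by $\chi$ and using the classical Weyl law, we find
\[
 \frac1L\sum_{j\leq L}\|Be_j\|^2\longrightarrow
 \frac1{\vol(S^*M)}\int_{S^*M}\|b_\rho\delta_x\|^2\,d\rho .
\]
The limit vanishes exactly when $b=0$, because $b$ is homogeneous and $\tau$ is
faithful. Hence $\maB/\ker\sigma$ is a unital $C^*$-subalgebra of $\maN$, and an
element is invertible in it exactly when it is invertible in $\maN$.
\end{proof}

\begin{remark}\label{digits}
Theorem \ref{main} is false for general measure preserving involutions. On
$M=\RR/\mathbb Z$, let $g$ reverse the order of the binary digits within each
block of positions $(4^k,4^{k+1}]$, $k\geq0$. The operator $U_g$ permutes the
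Walsh functions $w_S$, where $S$ runs over finite sets of positions. Define
$\Lambda_0w_S=2^{\max S}w_S$, with $\max\emptyset=0$. The standard description of
$H^{1/4}$ by the Haar basis says that $\Lambda^{1/4}\Lambda_0^{-1/4}$ is bounded
and invertible. So the singular values of $Y=\Lambda^{-1/4}U_g\Lambda^{-1/4}$ are,
up to bounded factors, the numbers $2^{-(\max S+\max gS)/4}$.

Let $p=4^k$. If $\max S\leq p$ then $\max S+\max gS\leq2p$, and otherwise
$\max S+\max gS>5p$. The number of $S$ with $\max S+\max gS\leq\ell$ is therefore
$2^p$ throughout the range $2p\leq\ell\leq5p$. It follows that $t^2N(t;|Y|)$ has
lower limit zero and positive upper limit as $t\to0$.
\end{remark}

\section{Asymptotics for elliptic operators and their eigenspaces}\label{asymptotics}

Let $\Omega\subset M$ be a nonempty open set, let $m>0$, and let $V$ be the
closure of $C_c^\infty(\Omega)$ in $H^m(M)$. We consider quadratic forms
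\begin{equation}\label{form}
 Q(u)=\ip{B\Lambda^mu,\Lambda^mu},\qquad u\in V,\quad B=B^*\in\maB .
\end{equation}
For bi-Lipschitz shifts, this class includes every real-valued finite sum of terms
\[
 \int_Mc(x)\,(P_1u)(gx)\,\overline{(P_2u)(g'x)}\,dx ,
\]
where $c\in L^\infty(M)$, $g,g'\in\Gamma$, and $P_1,P_2$ are classical operators
of order at most $m$. The boundary condition enters through the following lemma.

\begin{lem}\label{projection}
The orthogonal projection $\Pi$ of $L^2(M)$ onto $\Lambda^mV$ belongs to $\maB$,
and $\sigma(\Pi)=\one_\Omega$.
\end{lem}

\begin{proof}
We must show that $\Pi\Op(a)\approx\Op(\one_\Omega a)$, and it suffices to do so
for a set of $a$ with dense span in $L^2(X,\nu)$.

Let $a=\phi a_0$ with $\phi\in C_c^\infty(\Omega)$. The operator
$A=\Lambda^m\phi\Lambda^{-m}\in\Psi^0(M)$ has principal symbol $\phi$, and
$\Pi A=A$. Hence $\Pi\Op(a)\approx\Pi A\Op(a_0)=A\Op(a_0)\approx\Op(a)$.

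Now let $a=\one_{\Omega^c}a_0$ with $a_0\in C_c^\infty(X\setminus0)$. There is a
uniformly bounded family $Z\approx\Op(a)$, namely $\one_{\Omega^c}$ times the
usual quantization of $a_0$. Put $f(t)=\max(t,\varepsilon)^{-m}$, where
$\varepsilon<|\xi|$ on the support of $a_0$. By Proposition \ref{calculus},
\[
 \Pi Z\approx\Pi f(h\Lambda)\one_{\Omega^c}\Op(|\xi|^ma).
\]
Elements of $V$ vanish almost everywhere outside $\Omega$, so
$\Pi\Lambda^{-m}\one_{\Omega^c}=0$. Consequently $\Pi f(h\Lambda)\one_{\Omega^c}$
has rank at most $C\varepsilon^nh^{-n}$. Let $E_h$ be the projection onto its
range. Then $\Pi Z\approx E\Pi Z$, and so
$\|\Pi Z\|_*^2\leq C\varepsilon^n\sup_h\|Z_h\|^2$. Since $\varepsilon$ can be
taken arbitrarily small, $\Pi\Op(a)\approx0$.
\end{proof}

\begin{theo}\label{elliptic}
Suppose that the form \eqref{form} satisfies G\aa rding's inequality
\[
 Q(u)\geq c\|\Lambda^mu\|^2-C\|u\|^2,\qquad u\in V,
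\]
for some $c>0$ and $C\geq0$. Let $P$ be the associated self-adjoint operator on
$L^2(\Omega)$, and let $N_P(\lambda)$ count its eigenvalues below $\lambda$. Then
for almost every $\rho\in T^*\Omega$ the form
$\ip{\sigma(B)_\rho|\xi|^mf,|\xi|^mf}$ defines a positive injective self-adjoint
operator $p_\rho$ on $\ell^2(\Gamma x\cap\Omega)$, and
\[
 \lim_{\lambda\to\infty}\lambda^{-n/2m}N_P(\lambda)
 =\frac1{n(2\pi)^n}\int_{S^*\Omega}\ip{p_\rho^{-n/2m}\delta_x,\delta_x}\,d\rho .
\]
The limit is finite and positive.
\end{theo}

\begin{proof}
Put $B'=B+C\Lambda^{-2m}$ and $G=\Pi B'\Pi+1-\Pi$. Then $G\in\maB$ by Lemma
\ref{projection}, and $G\geq\min(c,1)$. Write $b=\sigma(B)$ and $e=\one_\Omega$.
The symbol $\sigma(G)=ebe+1-e$ has the same lower bound as $G$. So $ebe$ is
positive and invertible in $e\maN e$, which gives the claim about $p_\rho$.

Let $R$ be $(P+C)^{-1}$, extended by zero to $L^2(M)$. For $f\in L^2(M)$, the
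function $u=Rf\in V$ is characterized by
\[
 \ip{B'\Lambda^mu,\Lambda^mv}=\ip{\Lambda^{-m}f,\Lambda^mv}\qquad(v\in V).
\]
Therefore
\[
 R=\Lambda^{-m}\,\Pi G^{-1}\Pi\,\Lambda^{-m}\in\maB^{-2m}.
\]
Its symbol is $s=|\xi|^{-m}(ebe)^{-1}|\xi|^{-m}$, with the inverse taken in
$e\maN e$. Thus $s_\rho$ is $p_\rho^{-1}$ on $\ell^2(\Gamma x\cap\Omega)$ and zero
on the complement. Since $N_P(\lambda)=N((\lambda+C)^{-1};R)$, the formula follows
from Theorem \ref{main} and \eqref{localform}. The limit $W(s)$ is positive
because $s\geq0$ and $s\neq0$.
\end{proof}

\begin{remark}
Let $\Omega\subset\RR^n$ be bounded, and consider on $H_0^1(\Omega)$ a finite sum
\[
 Q(u)=\sum_\gamma c_\gamma\int\nabla u(x+\gamma)\cdot\overline{\nabla u(x)}\,dx,
 \qquad c_{-\gamma}=\overline{c_\gamma},
\]
with arbitrary vectors $\gamma\in\RR^n$, which generate a group $\Gamma$. If $Q$
satisfies G\aa rding's inequality, we place $\Omega$ in a large flat torus and
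obtain
\[
 N_P(\lambda)\sim\frac{\omega_n\lambda^{n/2}}{(2\pi)^n}
 \int_\Omega\ip{M_x^{-n/2}\delta_x,\delta_x}\,dx .
\]
Here $\omega_n$ is the volume of the unit ball, and $M_x$ is the matrix
$(c_{y'-y})$ indexed by $y,y'\in(x+\Gamma)\cap\Omega$. For incommensurable shifts
this matrix is in general infinite.
\end{remark}

The count of representations in \cite{Da} extends to non-smooth actions.

\begin{cor}
In Theorem \ref{elliptic}, suppose that $\Gamma$ is finite, acts freely almost
everywhere, preserves $\Omega$ and commutes with $P$, and that
$\sigma(B)\in L^\infty(X)$. Then the multiplicity of an irreducible representation
$\pi$ in the eigenspaces below $\lambda$ is asymptotic to
$\frac{\dim\pi}{|\Gamma|}N_P(\lambda)$.
\end{cor}

\begin{proof}
Let $E_\pi\in\maB$ be the isotypic projection, and apply Theorem \ref{main} to
$E_\pi R$. The symbol $s$ of $R$ is now a function that is constant on orbits. The
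operator $\sigma(E_\pi)_\rho$ is the isotypic projection of the regular
representation, whose diagonal entries are $(\dim\pi)^2/|\Gamma|$. So
$W(\sigma(E_\pi)s)=(\dim\pi)^2W(s)/|\Gamma|$ by \eqref{localform}. Each copy of
$\pi$ accounts for $\dim\pi$ eigenvalues.
\end{proof}

We now leave the coercive case. For the rest of the paper, $g_1,\dots,g_k$ are
isometries of $M$ generating a group $\Gamma$ whose closure $G$ in the isometry
group is connected, semisimple and nontrivial. Put
\[
 H=\frac1{2k}\sum_{i=1}^k\big(U_{g_i}+U_{g_i}^{-1}\big).
\]
Let $\kappa$ be the spectral measure, at the identity element, of the same average
acting on $\ell^2(\Gamma)$. The operators $\Delta$ and $H$ commute, so they have a
joint orthonormal eigenbasis.

\begin{theo}\label{dense}
The support of $\kappa$ does not contain $1$, and the number of eigenvalues of
$\Delta(1-H)$ in the interval $(0,\lambda)$ is asymptotic to
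\[
 N_\Delta(\lambda)\int(1-t)^{-n/2}\,d\kappa(t).
\]
\end{theo}

We recall two theorems for the proof. For a probability measure $\mu$ on $G$, let
$\operatorname{gap}_r(\mu)=1-\max\|\pi(\mu)\|$, where $\pi$ runs over the
nontrivial irreducible representations with highest weight of norm at most $r$.

\begin{theo}[{Varj\'u \cite[Theorem 6]{Va}}]\label{varju}
There are $c,r_1>0$, depending only on $G$, such that
$\operatorname{gap}_r(\mu)\geq c\operatorname{gap}_{r_1}(\mu)(\log r)^{-2}$ for
all $\mu$ and all large $r$.
\end{theo}

\begin{theo}[{Breuillard \cite[Corollary 1.9]{Br}}]\label{breuillard}
For each $d$ there are $N_0$ and $\alpha>0$ with the following property. Let
$F\subset GL_d(\CC)$ be a finite symmetric set containing $1$ that generates a
group which is not virtually solvable. Then for all small enough $\delta>0$ there
are $a,b\in F^{N_0}$ such that $w(a,b)$ has distance at least $\delta$ from $1$
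for every nontrivial reduced word $w$ of length at most
$(\log\delta^{-1})^\alpha$.
\end{theo}

The compact Lie group $G$ acts faithfully on some finite sum of eigenspaces of
$\Delta$. We use this to regard $G$ as a subgroup of $GL_d(\CC)$, and write
$\|g-1\|$ for the operator norm there.

\begin{lem}\label{heat}
There are $c,C>0$ such that for $g\in G$ and $0<t\leq1$,
\[
 0\leq\Tr(U_ge^{-t\Delta})\leq Ct^{-n/2}\min\big(1,\sqrt t/\|g-1\|\big)^c .
\]
\end{lem}

\begin{proof}
Let $u$ be a real eigenfunction of norm one in one of the chosen eigenspaces. By
unique continuation, $u$ vanishes to finite order at every point. The set of such
$u$ is compact. So there is $j_0$ such that, locally in $u$ and in a coordinate
chart, some directional derivative of $u$ of order at most $j_0$ is bounded away
from zero. The one-dimensional sublevel set estimate then gives
$\vol\{|u|\leq\varepsilon\}\leq C\varepsilon^c$ uniformly in $u$.

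Fix a real eigenbasis of the chosen spaces. For each $g$ it has an element $f$
with $\|f\circ g-f\|_2\geq c\|g-1\|$. The function $f\circ g-f$ lies in the same
eigenspace as $f$, and $|f(gx)-f(x)|\leq C\,d(x,gx)$. Hence
\[
 \vol\{x:d(x,gx)\leq\varepsilon\|g-1\|\}\leq C\varepsilon^c\qquad(g\neq1).
\]
The trace is the integral over $x$ of the heat kernel at $(x,gx)$. This kernel is
positive and at most $Ct^{-n/2}e^{-d(x,gx)^2/Ct}$, and the lemma follows.
\end{proof}

\begin{lem}\label{sparse}
There are $\varepsilon_0,\alpha,c,C>0$ with the following property. Let $E(R)$ be
the number of joint eigenfunctions with $\Delta\leq R^2$ and $H>1-\varepsilon_0$.
Then for large $R$,
\[
 E(R)\leq CR^n\exp\big(-c(\log R)^\alpha\big).
\]
\end{lem}

\begin{proof}
The group $\Gamma$ is not virtually solvable, because its closure is semisimple.
Apply Theorem \ref{breuillard} with $F=\{1,g_i^{\pm1}\}$ and $\delta=R^{-1/2}$. We
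may assume $\alpha\leq1/2$. Put
$H'=\frac14(U_a+U_a^{-1}+U_b+U_b^{-1})$. Since $a$ and $b$ are products of at most
$N_0$ generators,
\[
 \ip{(1-H')f,f}=\tfrac14\|f-U_af\|^2+\tfrac14\|f-U_bf\|^2
 \leq kN_0^2\,\ip{(1-H)f,f}.
\]
Take $\varepsilon_0=(10kN_0^2)^{-1}$. By the min-max principle, $H'$ has at least
$E(R)$ eigenvalues above $0.9$ on the spectral subspace $\Delta\leq R^2$. Let $L$
be the largest integer with $2L\leq(\log\delta^{-1})^\alpha$. Then
\[
 E(R)\leq e\,(0.81)^{-L}\,\Tr\big((H')^{2L}e^{-\Delta/R^2}\big).
\]
The operator $(H')^{2L}$ is the average of $U_{w(a,b)}$ over all words $w$ of
length $2L$. By Kesten's bound for the free group of rank two, the proportion of
these words that reduce to the empty word is at most $(3/4)^L$. All the others
satisfy $\|w(a,b)-1\|\geq c\delta$. Lemma \ref{heat} with $t=R^{-2}$ gives
\[
 E(R)\leq CR^n(0.81)^{-L}\big((0.75)^L+R^{-c}\big).
\]
Since $L$ is comparable to $(\log R)^\alpha$ and $\alpha\leq1/2$, this is the
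required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
The fixed point set of a nontrivial isometry is null. So for almost every $\rho$
the orbit is a copy of $\Gamma$, the function $|\xi|$ is constant on it, and
$\sigma(H)_\rho$ has spectral measure $\kappa$ at $\delta_x$.

Let $\psi$ be continuous and vanish on $(-\infty,1-\varepsilon_0]$. By Lemma
\ref{sparse}, $\psi(H)$ is a ghost, so $\psi(\sigma(H))=0$ by Corollary
\ref{ghost}. Therefore $\kappa$ is supported in $[-1,1-\varepsilon_0]$.

Put $\phi(t)=\max(1-t,\varepsilon_0)$ and $P'=\Delta\phi(H)$. Its form is
\eqref{form} with $m=1$, $\Omega=M$ and $B=\phi(H)(1-\Lambda^{-2})$, and it
satisfies G\aa rding's inequality. Theorem \ref{elliptic} gives
\[
 N_{P'}(\lambda)\sim N_\Delta(\lambda)\int\phi^{-n/2}d\kappa
 =N_\Delta(\lambda)\int(1-t)^{-n/2}d\kappa(t).
\]

It remains to compare $P'$ with $\Delta(1-H)$. They agree on every joint
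eigenfunction with $H\leq1-\varepsilon_0$, and such an eigenfunction is not
constant. Consider one with $\Delta=\mu$ and $H=t>1-\varepsilon_0$. If it is
counted for $P'$, then $\mu<\lambda/\varepsilon_0$. If it is counted for
$\Delta(1-H)$, then $0<\mu(1-t)<\lambda$, so it is orthogonal to the
$G$-invariant functions.

The Casimir operator of $G$ is bounded by $C\Delta$ as a quadratic form. So the
highest weights that occur in the $\mu$-eigenspace have norm at most $C\sqrt\mu$.
Apply Theorem \ref{varju} to the measure that defines $(1+H)/2$. Its gap at $r_1$
is positive because $\Gamma$ is dense in $G$. We obtain
$1-t\geq c\,(\log(2+\mu))^{-2}$, and hence $\mu\leq C\lambda(\log\lambda)^2$.

The two counting functions therefore differ by at most
\[
 E\big(C\sqrt\lambda\,\log\lambda\big)
 \leq C\lambda^{n/2}(\log\lambda)^n\exp\big(-c(\log\lambda)^\alpha\big)
 =o(\lambda^{n/2}).\qedhere
\]
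\end{proof}

\begin{remark}\label{fails}
Positivity of the symbol cannot replace G\aa rding's inequality in Theorem
\ref{elliptic}. Let $G=SO(3)$ act on the first factor of $M=S^2\times S^1$, and let
$P=\Delta(1-H)+\Lambda^{1/2}$. This operator has discrete spectrum, and its symbol
$|\xi|^2(1-\sigma(H))$ is at least $\varepsilon_0|\xi|^2$. On functions of the
circle alone its eigenvalues are $(1+j^2)^{1/4}$. So $N_P(\lambda)\geq c\lambda^2$
for large $\lambda$, while \eqref{weyl} would give growth of order
$\lambda^{3/2}$.
\end{remark}

\end{document}
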